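\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newtheorem{de}{Definition}[section]
\newtheorem{re}[de]{Remark}
\newtheorem{pr}[de]{Proposition}
\newtheorem{tr}[de]{Theorem}
\newtheorem{lm}[de]{Lemma}
\newtheorem{nt}[de]{Notation}
\newtheorem{co}[de]{Corollary}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hb}{\hfill$\Box$\medskip}

\title{A Short Proof of the Local-Global Principle for Transvection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}{\it Mathematics Subject Classification: 13C10, 19B14, 20G35}
\end{center}
\begin{center}{\it Key words: transvection, dilation, idempotent ideal,
classical modules}
\end{center}

\begin{abstract}
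Bak, Basu and Rao extended Suslin's Local-Global Principle to the elementary
transvection group of a projective, symplectic or orthogonal module whose
(hyperbolic) rank is at least $1$ globally and at least $3$ locally. We give a
self-contained proof, the same in all three cases, which uses one commutator
relation and never expands a conjugate of an elementary generator. Once the
roots of the variable are adjoined, the usual conjugation lemma is replaced by
the fact that block diagonal matrices normalize block unitriangular ones.
The proof does not need the coefficient algebra to be finite over the base ring.
When it is finite, we also recover the equality of the full and the elementary
transvection groups.
\end{abstract}

\section{Introduction}

Quillen's solution \cite{Q} of Serre's problem rests on the fact that one can
test locally on $R$ whether a finitely presented $R[X]$-module is extended from
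$R$. Suslin \cite{S} found the counterpart of this fact for matrices.
\medskip

{\bf Suslin's Local-Global Principle:} {\it For $R$ commutative and $n\ge 3$,
a matrix in $\mathrm{GL}_n(R[X])$ with constant term $1$ is a product of
elementary matrices as soon as it is one over $R_\m[X]$ for each maximal
ideal $\m$.}
\medskip

The symplectic and orthogonal versions go back to Kopeiko \cite{K} and
Suslin--Kopeiko \cite{SK}. Bak, Basu and Rao \cite{BBR} passed from free modules
to modules $Q=A\oplus P$ (the linear case) and $Q=\mathbb H(A)\perp P$ (the
symplectic and orthogonal cases, with $2$ invertible). Here $A$ is an algebra
over a commutative ring $R$, $P$ is a finitely generated projective $A$-module,
and $\mathbb H(A)$ is the hyperbolic plane. Write
$\G(Q)\supset\T(Q)\supset\ET(Q)$ for the automorphism group, the transvection
group and the elementary transvection group. The local condition is:
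\medskip

{\bf (H)} {\it For each maximal ideal $\m$ of $R$, the module $P_\m$ is free of
rank at least $2$ in the linear case, and an orthogonal sum of at least two
hyperbolic planes otherwise.}
\medskip

We prove the following two statements.
\medskip

{\bf Theorem 1.} {\it Assume {\rm (H)}. An element $\alpha(X)$ of $\G(Q[X])$
with $\alpha(0)=1$ lies in $\ET(Q[X])$ provided that $\alpha_\m(X)$ lies in
$\ET(Q_\m[X])$ for each maximal ideal $\m$ of $R$.}
\medskip

{\bf Theorem 2.} {\it Assume {\rm (H)}, and let $A$ be finite as an $R$-module.
Then $\ET(Q)$ equals $\T(Q)$ and is normal in $\G(Q)$.}
\medskip

For $A$ finite over $R$, Theorem 1 is the main theorem of \cite{BBR} and
Theorem 2 is its first application there. In \cite{BBR} the local condition is
stated for $Q_\m$ and used for $P_\m$. Over such an $A$ the two are equivalent;
we include the classical argument in \S4, so that no generality is lost.
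We do not treat the second application in \cite{BBR}, the nilpotency of
unstable $\mathrm K_1$.

The difficulty in Theorem 1 lies in the Dilation Principle. This is usually
deduced from a conjugation lemma: a conjugate of an elementary matrix whose
parameter is divisible by a high power of $T$ is a product of elementary matrices
with parameters divisible by $T$. The proof in \cite{BBR} imports this lemma from
\cite{BRK}. It also imports the theorems of \cite{S,K,SK} that transvections of
free modules are elementary. For Chevalley groups, Apte and Stepanov \cite{AS}
have a short route through an inclusion of the type $\E(R,I^2)\subset\E(I)$,
which goes back to Tits \cite{Ti}. They prove it using Vaserstein's generators of
the relative elementary group, the Chevalley commutator formula, and a separate
decomposition for opposite roots. Petrov and Stavrova \cite{PS} prove the
principle for isotropic reductive groups by a commutator calculus for relative
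root systems.

Our observation is that no separate conjugation calculus is needed. To compare
$\ET$ with the elementary matrix group of a free module, one shows that the
latter is generated by one row and one column. That argument works for any row
and the matching column, and at the level of any ideal $I$ with $I^2=I$. An
elementary generator involves at most two indices up to sign, so it is block
diagonal with respect to a third. Hence it normalizes the group of level $I$.
Taking for $I$ the ideal generated by all roots of $T$ gives the Dilation
Principle, with no exponents to track and no case of opposite roots. The whole
proof of Theorem 1 is \S3, which quotes no result on elementary groups.

Several ingredients are borrowed. The reduction to one row and column is used in
\cite{BBR}, and the freedom to change the parabolic subgroup is the theme of
\cite{PS}. The closest relative of our normality argument is in Voronetsky's work
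on linear Steinberg groups \cite{V}. He makes a root element act by placing it in
the diagonal subgroup of a coarser decomposition. Our idempotent ideal, familiar
from almost ring theory, does the work of his pro-ring of homotopes, and we
use his notation for matrix blocks. The treatment of zero divisors is
Suslin's \cite{S}, and the final patching argument is Quillen's \cite{Q}.

\section{Preliminaries}

{\bf Blanket Assumption:} Rings have an identity, $R$ is commutative, $A$ is an
associative $R$-algebra, and $P$ is a finitely generated projective right
$A$-module. (For left modules, use the opposite algebra.) In the
{\bf linear case} $Q=A\oplus P$ and $\G(Q)=\mathrm{Aut}_A(Q)$.

In the {\bf non-linear cases} $2$ is invertible in $R$, the algebra $A$ has an
$R$-linear involution $a\mapsto\bar a$, and $P$ has a non-singular biadditive
form with
$$\la ua,vc\ra=\bar a\la u,v\ra c,\qquad
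\la v,u\ra=\lambda\overline{\la u,v\ra}.$$
Here $\lambda=-1$ in the {\bf symplectic case} and $\lambda=1$ in the
{\bf orthogonal case}. We write $Q=\mathbb H(A)\perp P$ as $A\oplus P\oplus A$,
with
$$\la (a,w,c),(a',w',c')\ra=\bar ac'+\la w,w'\ra+\lambda\bar ca',$$
and $\G(Q)$ is its group of isometries.

\begin{nt}\rm
Let $M=\mathrm{End}_A(Q)$. In the non-linear cases $x^*$ is the adjoint of
$x\in M$, so that $\G(Q)$ consists of the units $g$ with $g^*=g^{-1}$.
{\it In the linear case we put $x^*=0$ for all $x$.} In every case set
$$\tau(x)=1+x-x^*.$$
If $x^2=xx^*=x^*x=0$, then $(x-x^*)^2=0$, so $\tau(x)$ has inverse $\tau(-x)$
and belongs to $\G(Q)$. In the non-linear cases $\tau(x)=\tau(-x^*)$.

For a commutative $R$-algebra $R'$, all definitions apply to $Q\otimes_RR'$,
in particular to $Q[X]$ and to a localization $Q_S$. The endomorphism ring of
$Q\otimes_RR'$ is $M\otimes_RR'$, because $Q$ is finitely generated projective.
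Commutators are $[g,h]=ghg^{-1}h^{-1}$.
\end{nt}

\begin{de}\label{et}\rm
Let $e,p\in M$ be the projections onto the first summand $A$ and onto $P$. Call
$x$ {\bf admissible} if $x\in eMp\cup pMe$ and $xx^*=x^*x=0$. The
{\bf elementary transvection group} $\ET(Q)$ is generated by the $\tau(x)$ with
$x$ admissible, together with, in the symplectic case, the two maps
$$(a,w,c)\mapsto(a+c,w,c),\qquad (a,w,c)\mapsto(a,w,c-a).$$
Any change of the base ring takes generators to generators.
\end{de}

\begin{re}\rm
This is the group of \cite{BBR}. In the linear case the $\tau(x)$ are the maps
$(a,w)\mapsto(a+\psi(w),w)$ and $(a,w)\mapsto(a,w+qa)$, with
$\psi\in\mathrm{Hom}_A(P,A)$ and $q\in P$. Otherwise they are the maps
$$u\mapsto u+b\la q,u\ra-\lambda q\la b,u\ra,$$
where $b$ is $(1,0,0)$ or $(0,0,1)$, and $q\in P$ satisfies $\la q,q\ra=0$.
Up to sign conventions, these are the orthogonal generators of \cite{BBR}. The
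symplectic generators there are these maps, $q=0$ included, multiplied by the
corresponding additional map of Definition \ref{et}.
\end{re}

\begin{de}\rm
A {\bf standard basis} of $Q$ is a basis $b_1,\dots,b_n$ in the linear case.
Otherwise it is a basis $b_{\pm1},\dots,b_{\pm n}$ with $\la b_i,b_{-i}\ra=1$ for
$i>0$ and $\la b_i,b_j\ra=0$ for $j\ne-i$. {\it We always require $n\ge3$.}
Let $e_i\in M$ be the projection onto $b_iA$. The basis is {\bf adapted} if
$e_1=e$. Thus (H) says that every $Q_\m$ has an adapted basis.
\end{de}

\begin{nt}\rm
Given a standard basis, put $M_{ij}=e_iMe_j$. Then
\begin{equation}\label{rules}
M_{ij}M_{kl}=0\ \ (j\ne k),\qquad M_{il}M_{lj}=M_{ij},\qquad
M_{ij}^*=M_{-j,-i},
\end{equation}
where in the linear case we set $e_{-i}=0$ for $i>0$. For an ideal $I$ of $R$,
let $\E(I)$ be the group generated by the $\tau(x)$ with $x\in IM_{ij}$,
$i\ne j$. No normal closure is taken. For $I=R$ we write $\E(Q)$; this is the
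elementary matrix group $\E_n(A)$, $\mathrm{ESp}_{2n}(A)$ or
$\mathrm{EO}_{2n}(A)$.

For $1\le k\le n$ put $p_k=1-e_k-e_{-k}$. Let $U_k^+(I)$ (resp. $U_k^-(I)$) be
the group of those $g\in\G(Q)\cap(1+IM)$ which are block upper (resp. lower)
triangular, with identity diagonal blocks, for the decomposition
\begin{equation}\label{blocks}
Q=e_kQ\oplus p_kQ\oplus e_{-k}Q.
\end{equation}
\end{nt}

\section{The Local-Global Principle}

Theorem 1 will follow by patching from the next statement.

\begin{pr}[Dilation Principle]\label{dil}
Let $S\subset R$ be a multiplicative set such that $Q_S$ has an adapted basis.
Let $\beta(T)\in\G(Q[T])$ satisfy $\beta(0)=1$ and $\beta_S(T)\in\ET(Q_S[T])$.
Then $\beta(s)\in\ET(Q)$ for some $s\in S$.
\end{pr}

We need two lemmas. In both, $Q$ has a fixed standard basis.

\begin{lm}\label{rel}
Let $i\ne j$.

{\rm (a)} $\tau(x+y)=\tau(x)\tau(y)$ for $x,y\in M_{ij}$.

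{\rm (b)} $\tau(xy)=[\tau(x),\tau(y)]$ for $x\in M_{il}$, $y\in M_{lj}$ and
$l\ne\pm i,\pm j$.
\end{lm}
{\bf Proof.} Put $\xi=x-x^*$ and $\eta=y-y^*$, and use (\ref{rules}). In (a) we
get $\xi\eta=0$. In (b) we get $\xi\eta=xy$, $\eta\xi=(xy)^*$ and
$\xi^2=\eta^2=\xi\eta\xi=\eta\xi\eta=0$. Therefore
$(1+\xi)(1+\eta)(1-\xi)(1-\eta)=1+\xi\eta-\eta\xi=\tau(xy)$. Note that $j=-i$ is
allowed. \hb

\begin{lm}\label{key}
Let $I$ be an ideal of $R$ with $I^2=I$, and let $1\le k\le n$.

{\rm (a)} $\E(I)$ is generated by the $\tau(x)$ with $x\in IM_{kj}\cup IM_{jk}$,
$j\ne\pm k$.

{\rm (b)} $\E(I)$ is generated by $U_k^+(I)$ and $U_k^-(I)$.

{\rm (c)} $\E(I)$ is normal in $\E(Q)$.
\end{lm}
{\bf Proof.} (a) Let $x\in IM_{ij}$, $i\ne j$. If exactly one of $i,j$ lies in
$\{k,-k\}$, then $\tau(x)$ is one of the listed elements; for the index $-k$ use
$\tau(x)=\tau(-x^*)$. If neither does, put $l=k$. If both do, take any
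$l\ne\pm k$. Since $I=I^2$, the element $x$ is a sum of products $yz$ with
$y\in IM_{il}$ and $z\in IM_{lj}$. By Lemma \ref{rel}, $\tau(x)$ is the product
of the commutators $[\tau(y),\tau(z)]$, and the first case applies to $y$
and~$z$.

(b) The elements listed in (a) lie in $U_k^+(I)$ or $U_k^-(I)$, so it suffices to
show that these two groups lie in $\E(I)$. Let $g\in U_k^+(I)$. The block
$e_kgp_k$ is additive in $g$. Multiplying $g$ by the elements
$\tau(-e_kge_j)\in\E(I)$, $j\ne\pm k$, we may therefore assume that this block
is zero. In the linear case this means $g=1$. Otherwise $g=1+y+z$ with
$y\in p_kMe_{-k}$ and $z\in IM_{k,-k}$, and
$$1-y-z=g^{-1}=g^*=1+y^*+z^*.$$
Since $y^*\in e_kMp_k$ and $z^*\in M_{k,-k}$, comparing blocks gives $y=0$ and
$z^*=-z$. Hence $g=\tau(z/2)\in\E(I)$. For $U_k^-(I)$ argue in the same way with
the block $p_kge_k$.

(c) Let $\tau(x)$, $x\in M_{ij}$, be a generator of $\E(Q)$. As $n\ge3$, we can
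choose $k$ different from $|i|$ and $|j|$. Then $\tau(x)$ is block diagonal for
(\ref{blocks}), so it normalizes $U_k^+(I)$ and $U_k^-(I)$. By (b) for this $k$,
it normalizes $\E(I)$. \hb

\begin{co}\label{free}
If the basis is adapted, then $\ET(Q)=\E(Q)$.
\end{co}
{\bf Proof.} Take $I=R$ and $k=1$. The $x$ listed in Lemma \ref{key}(a) are
admissible, and each generator of $\ET(Q)$ lies in $U_1^+(R)$ or $U_1^-(R)$. \hb

\noindent{\bf Proof of Proposition \ref{dil}.} Consider the ring and the ideal
$$R'=\bigcup_{N\ge1}R_S[T^{1/N}],\qquad I=(T,\,T^{1/2},\,T^{1/3},\dots).$$
Then $I^2=I$, so Lemma \ref{key} applies to $Q\otimes_RR'$ with the adapted basis
of $Q_S$.

By Corollary \ref{free}, $\beta_S(T)$ is a product of generators $\tau(x(T))$ of
$\E(Q_S[T])$. By Lemma \ref{rel}(a), each of them is congruent to $\tau(x(0))$
modulo the normal subgroup $\E(I)$. So $\beta_S(T)$ is congruent to
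$\beta_S(0)=1$, that is, $\beta_S(T)\in\E(I)$.

Express $\beta_S(T)$ through the generators of Lemma \ref{key}(a) with $k=1$, and
split their parameters into monomials by Lemma \ref{rel}(a). If $N$ is a common
denominator of the exponents which occur, we obtain an identity in $M_S[T]$:
$$\beta_S(T^N)=\prod_\nu\tau(T^{d_\nu}y_\nu),\qquad
d_\nu\ge1,\quad y_\nu\in M_S\ \text{admissible}.$$

Choose $r\in S$ such that each $ry_\nu$ is the image of an admissible
$z_\nu\in M$. To do so, clear denominators in $eMp$ or $pMe$, and then multiply
by a further element of $S$ which kills all $z_\nu z_\nu^*$ and
$z_\nu^*z_\nu$. The polynomial
$$\beta(r^NT^N)-\prod_\nu\tau(T^{d_\nu}r^{d_\nu-1}z_\nu)\ \in\ M[T]$$
has constant term zero and maps to zero in $M_S[T]$. Some $t\in S$ kills all its
coefficients, so it vanishes at $T=t$. Thus $\beta(r^Nt^N)\in\ET(Q)$. \hb

\noindent{\bf Proof of Theorem 1.} Let
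$$J=\{\,r\in R\ :\ \alpha(X+rY)\,\alpha(X)^{-1}\in\ET(Q[X,Y])\,\}.$$
The substitutions $Y\mapsto cY$, $c\in R$, show that $RJ\subset J$. For
$r,r'\in J$, the substitution $X\mapsto X+r'Y$ shows that
$\alpha(X+r'Y+rY)\,\alpha(X+r'Y)^{-1}$ lies in $\ET(Q[X,Y])$, and so $r+r'\in J$.
Thus $J$ is an ideal.

Given a maximal ideal $\m$, apply Proposition \ref{dil} over the ring $R[X,Y]$ to
$$S=R\setminus\m,\qquad \beta(T)=\alpha(X+TY)\,\alpha(X)^{-1}.$$
It gives an element of $J$ outside $\m$. Hence $1\in J$. Setting $X=0$ we get
$\alpha(Y)\in\ET(Q[Y])$. \hb

\section{The groups $\T(Q)$ and $\ET(Q)$ coincide}

In this section $A$ is finite as an $R$-module, as in \cite{BBR}. We first check
that Theorem 1 contains the formulation given there, and then deduce Theorem 2.
Both rest on the classical elimination over semilocal rings. For this we quote
one fact, which is trivial for fields and so is not needed when $A=R$.

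\begin{lm}[Bass {\cite[Lemma 6.4]{B}}]\label{bass}
Let $B$ be a semisimple ring, $a\in B$, and $L$ a left ideal with $Ba+L=B$.
Then $a+L$ contains a unit.
\end{lm}

A vector $u$ is {\bf unimodular} if some linear form takes the value $1$ on it,
and a linear form is unimodular if it takes the value $1$. A vector $u$ is
{\bf isotropic} if $\la u,u\ra=0$; in the linear case this condition is void.

\begin{lm}\label{local}
Let $R$ be local, and let $Q$ have a standard basis.

{\rm (a)} If $u\in Q$ is unimodular and isotropic, then some $g\in\E(Q)$ takes $u$
to a unit multiple of $b_1$.

{\rm (b)} For some $g\in\E(Q)$, the standard basis $(g^{-1}b_i)$ is adapted.
\end{lm}
{\bf Proof.} (a) Write $u=\sum b_iu_i$. For $j\ne\pm i$, a generator $\tau(x)$ with
$x\in M_{ij}$ adds any chosen left multiple of $u_j$ to $u_i$. In the non-linear
cases it also adds a left multiple of $u_{-i}$ to $u_{-j}$. Call this a move
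$(i,j)$.

We first make $u_1$ a unit. Moves and units lift modulo the Jacobson radical, so
for this step we may assume that $A$ is semisimple. In the non-linear cases write
$A=(Au_{-2}+Au_{-1})\oplus C$ with $C$ a left ideal. Lemma \ref{bass} gives a unit
in $u_{-2}+cu_{-1}+C$ for some $c\in A$. Projecting along $C$ shows that
$u_{-1}\in A(u_{-2}+cu_{-1})$, so the moves $(-2,-1)$ and $(-1,-2)$ make
$u_{-1}=0$. Now, in every case, the moves $(1,j)$ change only $u_1$, and by
Lemma \ref{bass} they can make it a unit.

With $u_1$ a unit, the moves $(j,1)$ clear all $u_j$, $j\ne\pm1$. In the
non-linear cases this leaves $u=(b_1+b_{-1}d)u_1$, where $d+\lambda\bar d=0$
because $u$ is isotropic. The element $z\in M_{-1,1}$ with $zb_1=b_{-1}d$ then
satisfies $z^*=-z$, and $\tau(-z/2)=1-z$ takes $u$ to $b_1u_1$. All generators
used in this paragraph fix $b_{-1}$.

(b) We need $g\in\E(Q)$ with $geg^{-1}=e_1$. By (a), some $g$ maps the first
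summand $A$ onto $b_1A$. In the linear case the idempotents $e'=geg^{-1}$ and
$e_1$ then have the same image. So $h=1+e'-e_1$ lies in
$U_1^+(R)\subset\E(Q)$ and $he'=e_1h$; replace $g$ by $hg$.

In the non-linear cases $v=g(0,0,1)$ is isotropic, and $v_{-1}$ is a unit because
$\la g(1,0,0),v\ra=1$. The last paragraph of (a), with $1$ and $-1$ exchanged,
takes $v$ to $b_{-1}v_{-1}$ and fixes $b_1$. So we may assume that $g$ maps the
two summands $A$ onto $b_1A$ and $b_{-1}A$. It then maps $P$ onto their orthogonal
complement, whence $geg^{-1}=e_1$. \hb

\begin{co}[{\cite[Theorems 1 and 3.6]{BBR}}]\label{bbr}
Suppose only that each $Q_\m$ has a standard basis. Then {\rm (H)} holds, and
$\ET(Q_\m[X])=\E(Q_\m[X])$ for any such basis. Hence Theorem~1 holds, with
either of these groups in its local hypothesis.
\end{co}
{\bf Proof.} Lemma \ref{local}(b) gives an adapted basis $(g^{-1}b_i)$ of $Q_\m$.
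Its elementary group over $R_\m[X]$ is $g^{-1}\E(Q_\m[X])g=\E(Q_\m[X])$. Now use
Corollary \ref{free}. \hb

\begin{de}\rm
Let $u\in Q$ and $\varphi\in\mathrm{Hom}_A(Q,A)$, with $\varphi(u)=0$ and with
$u$ or $\varphi$ unimodular. In the non-linear cases write
$\varphi=\la v,\cdot\,\ra$ and require $u$ and $v$ to be isotropic. Let $u\varphi$
denote the map $w\mapsto u\varphi(w)$. Then $\tau(u\varphi)$ is a
{\bf transvection}, and $\T(Q)$ is the group generated by all transvections.
\end{de}

\begin{re}\label{tv}\rm
In the non-linear cases write $\tau(u,v)=\tau(u\la v,\cdot\,\ra)$. Since
$\tau(u,v)=\tau(v,-\lambda u)$, we may always take $u$ unimodular. The symplectic
transvections of \cite{BBR} are the maps $\tau(u,v')$, where $v'=v+u/2$ and $u,v$
are as above. They generate the same group. This is clear for those with $u$
unimodular. If instead $\psi(v)=1$ for a linear form $\psi$, put $c=\psi(u)-1$.
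Then $u-vc$ is unimodular and $\tau(u,v')=\tau(u-vc,v')\,\tau(v,v'\bar c)$.
\end{re}

\noindent{\bf Proof of Theorem 2.} The generators of $\ET(Q)$ are transvections,
and conjugation by $\G(Q)$ permutes the transvections. It remains to show that a
transvection $\tau(x)$, $x=u\varphi$, lies in $\ET(Q)$. We may assume that $u$ is
unimodular. In the non-linear cases this is Remark \ref{tv}. In the linear case
pass, if necessary, to the dual module over the opposite algebra; transposition
matches the two elementary transvection groups.

Put $\alpha(X)=\tau(Xx)\in\G(Q[X])$. Fix a maximal ideal $\m$ and an adapted basis
of $Q_\m$. By Lemma \ref{local}(a), some $g\in\E(Q_\m)$ takes $u$ to a unit
multiple of $b_1$. Then $gxg^{-1}\in e_1M_\m(1-e_1)$, so
$$g\,\alpha_\m(X)\,g^{-1}=\tau(Xgxg^{-1})\in U_1^+(R_\m[X]).$$
By Lemma \ref{key}(b) and Corollary \ref{free}, $\alpha_\m(X)\in\ET(Q_\m[X])$.
Theorem 1 gives $\alpha(X)\in\ET(Q[X])$, and so $\tau(x)=\alpha(1)\in\ET(Q)$. \hb

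\begin{re}\rm
Theorem 2 applies over $R_\m[X]$. So the local hypothesis in Corollary \ref{bbr}
may also be read as $\alpha_\m(X)\in\T(Q_\m[X])$.
\end{re}

\end{document}
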